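\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newenvironment{claimproof}{\noindent\underline{Proof of Claim}.}{\hfill$\diamond$\par\smallskip}

\begin{document}

\title{Von Neumann-Morgenstern Stability in Spatial Voting:\\ Structures and Generic Nonexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let an odd number of voters have ideal points in $\R^d$, with each voter preferring alternatives closer to their own point. A set of alternatives is \emph{von Neumann-Morgenstern} (\emph{vNM}) \emph{stable} if no member beats another in a majority vote and every other alternative is beaten by a member. Such a set always exists on the line, and for three voters in the plane. We prove that it may fail to exist in every dimension $d\geq 2$, for every sufficiently large odd number of voters. In the plane, failure is generic: the majority relation is determined by the function that gives the median voter's position in each direction, and an open and dense set of such functions has no vNM stable set. We also show that a Gaussian random electorate has no vNM stable set with probability bounded away from zero as it grows, and that an arbitrarily small change of the density makes this probability tend to one. The proofs go through the structure of inclusionwise maximal internally stable sets, which generically have at most five points.
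\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the \emph{spatial voting model} (or an \emph{electorate}) is a list $P=(p_1,\dots,p_n)$ of \emph{ideal points} in $\R^d$. Throughout the paper, $n$ is odd. The \emph{alternatives} are the points of $\R^d$, and voter $i$ prefers $x$ to $y$ if $|x-p_i|<|y-p_i|$ in the Euclidean norm. We say that $x$ \emph{dominates} $y$ if more than $n/2$ voters prefer $x$ to $y$.

On the line, the median ideal point dominates all other alternatives~\cite{black}. In higher dimension, an undominated alternative exists only under strong symmetry conditions~\cite{ddh,plott}. Without one, a sequence of majority votes can lead from any alternative to any other~\cite{mckelvey76}. One is therefore led to solution concepts that select a set of alternatives. The oldest of them is due to von Neumann and Morgenstern~\cite{vnm}.

\paragraph{Internal Closedness, vNM Stability, and Existence.} A set $K$ of alternatives is \emph{internally stable} if no member of $K$ dominates another. It is \emph{vNM stable} if, in addition, every alternative outside $K$ is dominated by a member of $K$. Following Faenza, Stein, and Wan~\cite{fsw}, we call an inclusionwise maximal internally stable set \emph{internally closed}. Internally closed sets always exist, and every vNM stable set is one of them. The first question about vNM stability in any model is whether some internally closed set dominates everything else.

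The setting of~\cite{fsw} is matching theory. There the answer is positive for marriage instances~\cite{ehlers,wako} and negative for roommate instances. The counterexample in~\cite{fsw} has three agents and three maximal matchings, which block each other cyclically. Since two agents out of three form a majority, this is Condorcet's cycle. The obstruction relies on the set of alternatives being finite, and it disappears when the three agents can choose from a continuum, as the following classical example shows.

\begin{example}\label{ex:triangle}
Let $p_1,p_2,p_3\in\R^2$ be the vertices of a triangle. There are three pairwise externally tangent closed discs $B_1,B_2,B_3$ centered at these points. Let $x_{ij}$ be the point where $B_i$ and $B_j$ touch, and let $K=\{x_{12},x_{13},x_{23}\}$. In a vote between $x_{12}$ and $x_{13}$, voter $1$ is indifferent and the other two disagree. The other pairs are similar, so $K$ is internally stable. A point $y\notin K$ lies in at most one of the discs. If it lies outside $B_i$ and $B_j$, then voters $i$ and $j$ prefer $x_{ij}$ to $y$. Hence $K$ is vNM stable.
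\end{example}

If voters can make side payments, the majority game has a vNM stable set for any number of players~\cite{shapley}. In this paper we ask whether the same is true in the spatial model, where the alternatives form a convex set and preferences are as regular as one could wish.

\subsection{Overview of Contributions and Techniques}

\paragraph{Nonexistence Results.} The answer is negative. For every $d\geq2$ and every sufficiently large odd $n$, there is a nonempty open set of electorates with no vNM stable set. These electorates fail in a strong sense: for every internally stable set, a single alternative dominates \emph{all} of its members. They also arise in the simplest random model. If the ideal points are independent standard Gaussian vectors, the probability that no vNM stable set exists stays bounded away from zero as $n$ grows. For suitable densities arbitrarily close to the Gaussian one, it tends to one. See Theorem~\ref{thm:finite}.

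These statements follow from our main result, Theorem~\ref{thm:generic}. Domination depends on an electorate only through its \emph{median function}, which gives the position of the median voter in each direction. Median functions of electorates are dense in the space of continuous odd functions on the unit sphere. We prove that, in the plane, an open and dense subset of this space has no vNM stable set. So the median lines of any planar electorate are arbitrarily close to those of an electorate with no vNM stable set.

\paragraph{From Voters to Median Functions.} Each voter is typically the median voter for a whole range of directions, so a finite electorate has infinite internally stable sets, such as short arcs of indifference circles. We avoid classifying them. In Section~\ref{sec:prelim} we weaken vNM stability to a property, \emph{quasi-stability}, that is preserved under uniform limits of median functions. It then suffices to exclude quasi-stable sets for a generic continuous function.

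\paragraph{From Median Functions to Five Points.} Two alternatives tie exactly when their perpendicular bisector is a median line. A set of $k$ points in the plane has $2k$ degrees of freedom and $\binom k2$ bisectors, which suggests that internally closed sets generically have at most five points. Section~\ref{sec:closed} proves this. The work lies in symmetric configurations, where some bisectors coincide.

\paragraph{From Five Points to a Counting Argument.} If $x_i$ and $x_j$ tie, every point strictly between them dominates both. In Section~\ref{sec:generic} we add a small and fast oscillation to the median function, and slide a point from $x_i$ towards $x_j$ until the oscillation favors it against all other members of the set. This can fail against $x_l$ only if the oscillation already favors $x_i$ against $x_l$, in which case we call $l$ a \emph{guard} of $i$. Every point needs two guards, while every pair of points supplies at most one. This rules out sets with fewer than five points. For five points it forces twenty approximate equalities, which a random oscillation avoids.

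\subsection{Further Discussion on Related Work}

Lucas~\cite{lucas} gave the first game with transferable utility and no vNM stable set, and Lucas and Rabie~\cite{lucasrabie} gave one with an empty core. These games are built by assigning carefully chosen values to particular coalitions, and they do not come from majority rule. Positive results are known for marriage instances~\cite{ehlers,wako}, school choice~\cite{ehlersmorrill}, and assignment games~\cite{nunez}. From~\cite{fsw} we take the notion of internal closedness, and the plan of understanding internally closed sets first.

McKelvey, Ordeshook, and Winer~\cite{mow} discuss the shortcomings of classical solution concepts for spatial committees, and propose the competitive solution in their place. That literature has mostly considered \emph{main simple} vNM stable sets, which contain one alternative per minimal winning coalition, as in Example~\ref{ex:triangle}. We know of no earlier proof that a Euclidean electorate can lack a vNM stable set of any kind. Anesi~\cite{anesi06,anesi10} gives strategic foundations for vNM stable sets in voting games, as the long-run outcomes of committees with farsighted voters.

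The description of majority rule by median hyperplanes is standard~\cite{ddh,mckelvey86}. So is the uniform distance between median functions: the radius of McKelvey's yolk~\cite{mckelvey86} is the distance from the median function to the linear functions. Theorem~\ref{thm:generic} is a counterpart, for vNM stable sets, of the generic emptiness of the core~\cite{plott,rubinstein}. The use of small and fast oscillations in a category argument goes back to Banach~\cite{banach}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Median Functions and Domination}

\paragraph{Standard Notation.} We write $[k]=\{1,\dots,k\}$ and $e(\theta)=(\cos\theta,\sin\theta)$. A \emph{chord} of a set is a segment joining two distinct points of it, and \emph{bisector} means perpendicular bisector.

\paragraph{Median Functions.} Let $\F_d$ be the Banach space of continuous functions $m$ on the unit sphere of $\R^d$ with $m(-u)=-m(u)$, under the supremum norm. We extend each $m\in\F_d$ to $\R^d$ by $m(tu)=t\,m(u)$. Smooth functions are dense in $\F_d$. A property holds for \emph{generic} $m$ if it holds outside a countable union of nowhere dense subsets of $\F_d$. By Baire's theorem, it then holds on a dense set.

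The \emph{median function} $m_P\in\F_d$ of an electorate $P$ maps $u$ to the median of $\ip{p_1}{u},\dots,\ip{p_n}{u}$. It satisfies $\|m_P-m_{P'}\|\leq\max_i|p_i-p'_i|$. For any $m\in\F_d$, let
\[
\varphi_m(x,y)=m(x-y)-\tfrac12\left(|x|^2-|y|^2\right).
\]
This function is continuous and antisymmetric. Voter $i$ prefers $x$ to $y$ if and only if $\ip{p_i}{x-y}>\frac12(|x|^2-|y|^2)$. As $n$ is odd, $x$ dominates $y$ if and only if $\varphi_{m_P}(x,y)>0$. For arbitrary $m\in\F_d$, we accordingly say that $x$ \emph{dominates} $y$ if $\varphi_m(x,y)>0$, and that $x$ and $y$ \emph{tie} if $\varphi_m(x,y)=0$.

For $x\neq y$ we also use the normalized margin
\begin{equation}\label{eq:margin}
\Delta_m(x,y)=\frac{\varphi_m(x,y)}{|x-y|}=m(u)-\Big\langle u,\frac{x+y}{2}\Big\rangle,\qquad\text{where } u=\frac{x-y}{|x-y|}.
\end{equation}
When $d=2$, the lines $\{p:\ip pu=m(u)\}$ are the \emph{median lines} of $m$. There is exactly one in each direction. By~\eqref{eq:margin}, two distinct points tie if and only if their bisector is a median line.

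\subsection{Internal Stability and Quasi-Stability}

A set is internally stable for $m$ exactly when all its pairs of points tie.

\begin{definition}
A set $K\subseteq\R^d$ is \emph{quasi-stable} for $m$ if it is internally stable and for every $y\in\R^d$ there is $x\in K$ with $\varphi_m(x,y)\geq0$. We let $\NN_d$ be the set of all $m\in\F_d$ that have no quasi-stable set.
\end{definition}

Every vNM stable set is quasi-stable, since we can take $x=y$ when $y\in K$. Hence no $m\in\NN_d$ has a vNM stable set. Since $\varphi_{\lambda m}(\lambda x,\lambda y)=\lambda^2\varphi_m(x,y)$, the set $\NN_d$ is invariant under multiplication by $\lambda>0$.

\begin{lemma}\label{lem:open}
Let $m_t\to m$ in $\F_d$, and let $K_t$ be a compact quasi-stable set for $m_t$. Then a subsequence of $(K_t)$ converges in the Hausdorff metric to a compact set, and every such limit is quasi-stable for $m$. In particular, $\NN_d$ is open.
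\end{lemma}

\begin{proof}
We first bound a set $K$ that is quasi-stable for some $g\in\F_d$. There is $x_0\in K$ with $\varphi_g(x_0,0)\geq0$, so $|x_0|\leq2\|g\|$. Every $x\in K$ ties with $x_0$, so
\[
|x|^2-|x_0|^2=2g(x-x_0)\leq2\|g\|\,(|x|+|x_0|).
\]
Thus $|x|\leq4\|g\|$.

It follows that the sets $K_t$ lie in a common ball, so they have a convergent subsequence. Let $K$ be the limit of such a subsequence. Note that $\varphi_{m_t}\to\varphi_m$ uniformly on bounded sets. Any two points of $K$ are limits of points of $K_t$, so they tie for $m$. Given $y$, pick $x_t\in K_t$ with $\varphi_{m_t}(x_t,y)\geq0$. An accumulation point $x$ of these points lies in $K$ and satisfies $\varphi_m(x,y)\geq0$. So $K$ is quasi-stable.

Finally, the closure of a quasi-stable set is compact and quasi-stable. Hence the complement of $\NN_d$ is closed.
\end{proof}

\begin{lemma}\label{lem:chord}
If $x\neq x'$ tie, then every point of the open segment between them dominates both.
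\end{lemma}

\begin{proof}
Write $x'=x+\ell u$ with $|u|=1$ and $\ell>0$. The tie gives $m(u)=\ip ux+\ell/2$. For $y=x+tu$ with $0<t<\ell$, equation~\eqref{eq:margin} gives $\Delta_m(y,x)=(\ell-t)/2$ and $\Delta_m(y,x')=t/2$.
\end{proof}

\section{Internally closed sets: the planar case}\label{sec:closed}

In this section and the next, $d=2$. The goal of this section is the following structural result.

\begin{theorem}\label{thm:five}
For generic $m\in\F_2$, every internally stable set, and so every internally closed set, has at most five points. If it has five points, then no two of its chords are parallel.
\end{theorem}

\subsection{Parallel chords and systems of lines}

\begin{lemma}\label{lem:parallel}
Let $K$ be internally stable for some $m\in\F_2$. Any two distinct parallel chords of $K$ have the same bisector and no common endpoint, and their four endpoints lie on a circle. In particular, no three points of $K$ are collinear.
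\end{lemma}

\begin{proof}
The two bisectors are parallel median lines, so they are the same line. If the chords had a common endpoint, their other endpoints would both be its mirror image in this line, and the chords would coincide. This also excludes three collinear points. Now call the chords $x_1x_2$ and $x_3x_4$. The circle through $x_1,x_2,x_3$ has its center on the common bisector, so it contains the mirror image $x_4$ of $x_3$.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let $U\subseteq\R^r$ be open and let $D>r$. For $c\in[D]$ and $\xi\in U$, consider the line $\ell_c(\xi)=\{p:\ip{p}{u_c(\xi)}=\beta_c(\xi)\}$, where the unit vector $u_c$ and the number $\beta_c$ depend smoothly on $\xi$. For generic $m\in\F_2$, there is no $\xi\in U$ such that $\ell_1(\xi),\dots,\ell_D(\xi)$ are median lines of $m$ with pairwise distinct directions.
\end{lemma}

\begin{proof}
The set of $\xi$ for which the directions are pairwise distinct is open. Cover it by countably many closed balls $B\subseteq U$, each so small that there are closed arcs $A_c\supseteq u_c(B)$ with $\pm A_1,\dots,\pm A_D$ pairwise disjoint. Fix $B$, and call $m$ \emph{bad} if for some $\xi\in B$ we have $m(u_c(\xi))=\beta_c(\xi)$ for all $c$. Since $B$ is compact, the bad functions form a closed set. It suffices to show that this set has empty interior.

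Let $g\in\F_2$ be smooth. Choose $\chi_c\in\F_2$ equal to $1$ on $A_c$ and to $0$ on $A_{c'}$ for $c'\neq c$. For $b\in\R^D$, the function $g+\sum_cb_c\chi_c$ is bad if and only if $b$ lies in the image of $B$ under the smooth map
\[
\xi\mapsto\big(\beta_c(\xi)-g(u_c(\xi))\big)_{c\in[D]}.
\]
This image has measure zero, because $r<D$. So there are functions arbitrarily close to $g$ that are not bad.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:five}}

Four points on a circle can be split into two chords in three ways. In one of them the chords cross. So the four points span at most two pairs of parallel chords, and if they span two, they form a rectangle.

We now exclude three kinds of internally stable sets, using Lemma~\ref{lem:avoid} countably many times. In each application we keep one bisector for each direction.

\emph{Case a): five points, not all on a circle, with two parallel chords.} Let the parallel chords be $x_1x_2$ and $x_3x_4$. By Lemma~\ref{lem:parallel}, $x_1,\dots,x_4$ lie on a circle. No chord at $x_5$ is parallel to another chord, since otherwise $x_5$ would lie on a circle with three of the other points, hence with all four. If $x_1,\dots,x_4$ do not form a rectangle, the ten chords have nine distinct directions. The set is determined by the eight coordinates of $x_1,x_2,x_3,x_5$, because $x_4$ is the mirror image of $x_3$ in the bisector of $x_1x_2$. If $x_1,\dots,x_4$ form a rectangle, there are eight directions and seven parameters: five for the rectangle and two for $x_5$. Lemma~\ref{lem:avoid} applies in both situations.

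\emph{Case b): five points on a circle.} Write $x_i=z+\rho\,e(\alpha_i)$. The bisector of $x_ix_j$ is the line through $z$ in the direction $e((\alpha_i+\alpha_j)/2)$. It depends smoothly on $(z,\alpha)$ and does not depend on $\rho$. The chords $x_ix_j$ and $x_lx_q$ are parallel if and only if
\begin{equation}\label{eq:angles}
\alpha_i+\alpha_j-\alpha_l-\alpha_q\in2\pi\Z.
\end{equation}
Let $s$ be the number of pairs of parallel chords. Parallel chords have no common endpoint, so each direction is used by at most two chords. Thus $s\leq5$ and there are $10-s$ directions.

Each of the $s$ relations~\eqref{eq:angles} omits exactly one index. By the opening remark, each index is omitted by at most two relations. So we can pick $\lceil s/2\rceil\leq3$ relations that omit different indices. Modulo $2$, their coefficient vectors are the all-ones vector plus distinct unit vectors. Up to four such vectors of length five are linearly independent modulo $2$, so the chosen relations are linearly independent over $\R$. Hence $\alpha$ lies in one of countably many affine subspaces of dimension $5-\lceil s/2\rceil$. Together with $z$, this gives $7-\lceil s/2\rceil$ parameters. This is less than $10-s$ for all $s\leq5$, so Lemma~\ref{lem:avoid} applies.

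\emph{Case c): six points with no parallel chords.} There are twelve parameters and fifteen directions, so Lemma~\ref{lem:avoid} applies.

For generic $m$, none of the three cases occurs. By a) and b), no internally stable set of five points has parallel chords. Then no internally stable set of six points has parallel chords either, since two chords have at most four endpoints. By c), there is no internally stable set of six points. \qed

\section{On vNM stable sets for generic median functions}\label{sec:generic}

This section is devoted to our main result.

\begin{theorem}\label{thm:generic}
The set $\NN_2$ is open and dense in $\F_2$. In particular, an open and dense set of functions $m\in\F_2$ has no vNM stable set.
\end{theorem}

For $k\in\{3,4,5\}$, let $U_k\subseteq(\R^2)^k$ be the open set of tuples $X=(x_1,\dots,x_k)$ with no three points collinear and, if $k=5$, no two chords parallel. We identify a tuple with its set of points. The heart of the proof is the next lemma.

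\begin{lemma}\label{lem:local}
Every $X^0\in U_k$ has a compact neighborhood $Q\subseteq U_k$ such that
\[
\mathcal B_Q=\{m\in\F_2:\text{ some }X\in Q\text{ is quasi-stable for }m\}
\]
is nowhere dense.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:local}}

\paragraph{Step 1: Construction of $Q$.} Group the chords of $X^0$ into classes $1,\dots,D$ of parallel chords, and let $c(i,l)$ be the class of $x^0_ix^0_l$. The chords at any one point belong to different classes. For $c\in[D]$, choose a closed interval $I_c\subseteq\R$ whose interior contains an angle $\theta$ with $e(\theta)$ parallel to the chords of class $c$. Choose the intervals so short that the $2D$ arcs $\pm e(I_c)$ are pairwise disjoint.

For $X$ near $X^0$, indices $i\neq l$, and $y$ near $x_i$, we can write
\[
\frac{y-x_l}{|y-x_l|}=\sigma_{il}\,e\big(\theta_{il}(y)\big),\qquad \theta_{il}(y)\in I_{c(i,l)}.
\]
Here $\sigma_{il}=-\sigma_{li}\in\{-1,1\}$ is constant, $\theta_{il}(y)$ is smooth in $(X,y)$, and $\theta_{il}(x_i)=\theta_{li}(x_l)$.

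Let $y_{ij}(t)=x_i+t(x_j-x_i)/|x_j-x_i|$. For distinct $i,j,l$, let $\kappa_{ijl}(X)$ be the derivative of $\theta_{il}(y_{ij}(t))$ at $t=0$. It is nonzero, because $x_i,x_j,x_l$ are not collinear. Choose frequencies $\omega_1,\dots,\omega_D>0$ such that, for all $i\neq j$, the numbers
\[
\nu_{ijl}=\omega_{c(i,l)}\,\kappa_{ijl}(X^0),\qquad l\notin\{i,j\},
\]
are linearly independent over $\mathbb Q$. Almost every choice works, since these numbers involve different frequencies. After scaling all frequencies by a common factor, we may assume that all $|\nu_{ijl}|\geq1$. Let $\nu^*=\max|\nu_{ijl}|$ and $\eta=1/(32\nu^*)$.

Kronecker's theorem states that if the coordinates of a vector $\nu$ are linearly independent over $\mathbb Q$, then $\{\tau\nu:\tau\geq1\}$ is dense modulo $1$. By compactness of the torus, a bounded part of this ray is already $\eta$-dense. So there is $T>2$ with the following property. For all $i\neq j$ and all real numbers $(\psi_l)_{l\notin\{i,j\}}$, there is $\tau_0\in[1,T-1]$ such that
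\begin{equation}\label{eq:kronecker}
\dist(\psi_l+\nu_{ijl}\tau_0,\Z)\leq\eta\qquad\text{for all }l\notin\{i,j\}.
\end{equation}

Let $Q\subseteq U_k$ be a closed ball around $X^0$, so small that for $X\in Q$ each $\theta_{il}(x_i)$ lies in the interior of $I_{c(i,l)}$, and $T\,|\omega_{c(i,l)}\kappa_{ijl}(X)-\nu_{ijl}|\leq\eta/2$ for all distinct $i,j,l$. By Taylor's theorem, for all sufficiently small $\delta>0$ we have
\begin{equation}\label{eq:taylor}
\Big|\frac{\omega_{c(i,l)}}{\delta}\Big(\theta_{il}\big(y_{ij}(\delta\tau)\big)-\theta_{il}(x_i)\Big)-\nu_{ijl}\,\tau\Big|\leq\eta
\end{equation}
for all $X\in Q$, all $\tau\in[0,T]$, and all distinct $i,j,l$. Note that $Q$ and $T$ depend only on $X^0$.

\paragraph{Step 2: Construction of the perturbation.} The set $\mathcal B_Q$ is closed, by Lemma~\ref{lem:open} and the compactness of $Q$. Fix a smooth $g\in\F_2$ and $a>0$. It suffices to find $m\notin\mathcal B_Q$ with $\|m-g\|\leq2a$.

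Let $W(t)=1-4\dist(t,\Z)$ be the triangular wave. It takes values in $[-1,1]$ and satisfies
\[
-W(t)=W(t+\tfrac12),\qquad |W(t)|=1-4\dist(t,\tfrac12\Z).
\]
Given $\delta>0$, offsets $b\in[-a,a]^D$, and phases $s\in[0,1]^D$, set
\[
w(e(\theta))=b_c+a\,W(\omega_c\theta/\delta+s_c)\qquad\text{for }c\in[D],\ \theta\in I_c.
\]
Extend $w$ to the opposite arcs by oddness, and to the rest of the circle by linear interpolation in the angle. Then $w\in\F_2$ and $\|w\|\leq2a$. Let $m=g+w$.

For $X\in Q$, $i\neq l$, $c=c(i,l)$, and $y$ near $x_i$, define
\[
h_{il}(y)=\sigma_{il}\,W\big(\omega_c\theta_{il}(y)/\delta+s_c\big),\qquad h_{il}=h_{il}(x_i).
\]
Then $h_{il}=-h_{li}$, and by~\eqref{eq:margin},
\begin{equation}\label{eq:split}
\Delta_m(y,x_l)=\Delta_g(y,x_l)+\sigma_{il}b_c+a\,h_{il}(y).
\end{equation}
Since $g$ is smooth, there is a constant $L$, depending only on $g$, $Q$, and $T$, such that for small $\delta$ we have $|\Delta_g(y,x_l)-\Delta_g(x_i,x_l)|\leq L\delta$ whenever $|y-x_i|\leq T\delta$. If $X$ is internally stable for $m$, then $\Delta_m(x_i,x_l)=0$, and~\eqref{eq:split} gives
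\begin{equation}\label{eq:gain}
\Delta_m(y,x_l)\geq a\big(h_{il}(y)-h_{il}\big)-L\delta\qquad\text{for }|y-x_i|\leq T\delta.
\end{equation}
From now on, $\delta$ is so small that~\eqref{eq:taylor} and~\eqref{eq:gain} hold, $L\delta<a/2$, and all chords of all $X\in Q$ are longer than $T\delta$. None of these requirements depends on $b$ or $s$.

\paragraph{Step 3: Sliding along a chord.}

\begin{claim}\label{cl:hit}
Let $X\in Q$ and let $i,j,l$ be distinct. There is a point $y=y_{ij}(t)$ with $0<t<T\delta$ such that $h_{il}(y)=1$, and $h_{iq}(y)\geq\frac12$ for all $q\notin\{i,j\}$.
\end{claim}

\begin{claimproof}
For $q\notin\{i,j\}$ and $c=c(i,q)$, let
\[
\Psi_q(\tau)=\frac{\omega_c}{\delta}\,\theta_{iq}\big(y_{ij}(\delta\tau)\big)+s_c+\frac{1-\sigma_{iq}}4,
\]
so that $h_{iq}(y_{ij}(\delta\tau))=W(\Psi_q(\tau))$. Apply~\eqref{eq:kronecker} to the numbers $\Psi_q(0)$. Together with~\eqref{eq:taylor}, this gives $\tau_0\in[1,T-1]$ and integers $N_q$ such that
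\[
|\Psi_q(\tau)-N_q-\nu_{ijq}(\tau-\tau_0)|\leq2\eta\qquad\text{for all }\tau\in[0,T].
\]
As $|\nu_{ijl}|\geq1$, the continuous function $\Psi_l-N_l$ is nonnegative at one of $\tau_0\pm2\eta$ and nonpositive at the other. So it vanishes at some $\tau$ with $|\tau-\tau_0|\leq2\eta<1$. At this $\tau$, every $q$ satisfies $|\Psi_q(\tau)-N_q|\leq2\eta+2\eta\nu^*\leq\frac18$, and so $W(\Psi_q(\tau))\geq\frac12$. Take $t=\delta\tau$.
\end{claimproof}

\begin{claim}\label{cl:guards}
If $X\in Q$ is quasi-stable for $m$, then $k=5$ and $|h_{il}|\geq1-L\delta/a$ for all $i\neq l$.
\end{claim}

\begin{claimproof}
Let $G_i=\{q\neq i:h_{iq}>0\}$ be the set of \emph{guards} of $i$. We first show that, for distinct $i,j,l$,
\begin{equation}\label{eq:guards}
G_i\subseteq\{j,l\}\quad\Longrightarrow\quad h_{il}\geq1-L\delta/a.
\end{equation}
Take $y$ from Claim~\ref{cl:hit}. By Lemma~\ref{lem:chord}, $y$ dominates $x_i$ and $x_j$. For $q\notin\{i,j,l\}$ we have $h_{iq}\leq0$, so~\eqref{eq:gain} gives $\Delta_m(y,x_q)\geq a/2-L\delta>0$. Since $X$ is quasi-stable, $y$ cannot also dominate $x_l$. By~\eqref{eq:gain} and $h_{il}(y)=1$, this means $a(1-h_{il})\leq L\delta$, which proves~\eqref{eq:guards}.

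Suppose $|G_i|\leq1$. Pick $j\neq i$ with $G_i\subseteq\{j\}$, and a third index $l$. Then~\eqref{eq:guards} gives $h_{il}>0$, that is, $l\in G_i$, a contradiction. So every index has at least two guards. On the other hand, $h_{il}=-h_{li}$, so each pair $\{i,l\}$ contributes at most one to $\sum_i|G_i|$. Therefore
\[
2k\leq\sum_i|G_i|\leq\binom k2.
\]
As $k\leq5$, we must have $k=5$ and equality throughout. Thus every index has exactly two guards, and in every pair one index is a guard of the other. If $l\in G_i$, we apply~\eqref{eq:guards} with $j$ the other guard of $i$.
\end{claimproof}

For $k\in\{3,4\}$, Claim~\ref{cl:guards} already shows that $m\notin\mathcal B_Q$.

\paragraph{Step 4: Five points.} Let $k=5$, so that $D=10$ and each class consists of one chord. We identify class $c$ with the ordered pair $(i,l)$ such that $c(i,l)=c$ and $\sigma_{il}=1$. Choose the twenty numbers $b_c\in[-a,a]$ and $s_c\in[0,1]$ independently and uniformly at random. Below, implicit constants may depend on everything fixed so far, including $g$ and $a$, but not on $\delta$.

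\begin{claim}\label{cl:random}
The probability that $m\in\mathcal B_Q$ is $O(\delta^2)$.
\end{claim}

\begin{claimproof}
Suppose $X\in Q$ is quasi-stable for $m$. For each $c=(i,l)$, equation~\eqref{eq:split} with $y=x_i$ reads $\Delta_g(x_i,x_l)+b_c+ah_{il}=0$. So Claim~\ref{cl:guards} gives
\begin{equation}\label{eq:twenty}
\dist\big(\Delta_g(x_i,x_l)+b_c,\{-a,a\}\big)\leq L\delta,\qquad
\dist\Big(\frac{\omega_c}{\delta}\,\theta_{il}(x_i)+s_c,\tfrac12\Z\Big)\leq\frac{L\delta}{4a}.
\end{equation}
Describe $X$ by the point $x_1$ and the four differences $x_i-x_1$. Partition $Q$ into cells by a grid with mesh $\delta$ in the two coordinates of $x_1$, and mesh $\delta^2$ in the other eight coordinates. There are $O(\delta^{-18})$ nonempty cells.

Within a cell, $\Delta_g(x_i,x_l)$ varies by $O(\delta)$. The angle $\theta_{il}(x_i)$ depends only on the differences, so it varies by $O(\delta^2)$. Hence, if~\eqref{eq:twenty} holds for all $c$ at some $X$ in a given cell, each of the twenty random numbers lies in a set of measure $O(\delta)$ that is determined by the cell. By independence, this has probability $O(\delta^{20})$. The claim follows from the union bound.
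\end{claimproof}

For small $\delta$, the probability in Claim~\ref{cl:random} is less than one, so some choice of $b$ and $s$ gives $m\notin\mathcal B_Q$. This proves Lemma~\ref{lem:local}. \qed

\subsection{Proof of Theorem~\ref{thm:generic}}

The set $\NN_2$ is open by Lemma~\ref{lem:open}. To show that it is dense, cover each of $U_3,U_4,U_5$ by countably many neighborhoods $Q$ as in Lemma~\ref{lem:local}. The linear functions form a two-dimensional, hence nowhere dense, subspace of $\F_2$. So a generic $m$ is not linear, lies in none of the sets $\mathcal B_Q$, and satisfies the conclusion of Theorem~\ref{thm:five}. We claim that such an $m$ belongs to $\NN_2$.

Suppose $K$ is quasi-stable for $m$. Then $1\leq|K|\leq5$. If $K=\{x\}$, then $\Delta_m(x,x-tu)\geq0$ for all unit vectors $u$ and all $t>0$. Letting $t\to0$ gives $m(u)\geq\ip ux$ for all $u$. Both sides are odd, so they are equal and $m$ is linear, a contradiction. If $|K|=2$, the midpoint dominates both points by Lemma~\ref{lem:chord}, a contradiction. If $|K|=k\geq3$, then $K\in U_k$ by Lemma~\ref{lem:parallel} and Theorem~\ref{thm:five}. Hence $m$ lies in one of the sets $\mathcal B_Q$, again a contradiction. \qed

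\section{On vNM stable sets in finite and random electorates}\label{sec:finite}

We now return to electorates, in any dimension $d\geq2$. Let $\gamma$ be the standard Gaussian measure on $\R^d$. By a \emph{random electorate from $\mu$} we mean $n$ independent points with law $\mu$. Recall that if $m_P\in\NN_d$, then $P$ has no vNM stable set.

\begin{theorem}\label{thm:finite}
Let $d\geq2$.
\begin{enumerate}[label=\alph*)]
\item For every sufficiently large odd $n$, the electorates $P\in(\R^d)^n$ with $m_P\in\NN_d$ form a nonempty open set. Some of them have integer coordinates.
\item There is $\pi_d>0$ such that, for every sufficiently large odd $n$, a random electorate $P$ from $\gamma$ satisfies $m_P\in\NN_d$ with probability at least $\pi_d$.
\item For every $\zeta>0$ there is a probability measure $\mu$ with $1-\zeta\leq d\mu/d\gamma\leq1+\zeta$ such that a random electorate $P$ from $\mu$ satisfies $m_P\in\NN_d$ with probability tending to one as $n\to\infty$.
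\item If $d=2$, then for every electorate $P_0$ and every $\zeta>0$ there is an electorate $P$, possibly with more voters, such that $\|m_P-m_{P_0}\|<\zeta$ and $m_P\in\NN_2$.
\end{enumerate}
\end{theorem}

The proof uses two lemmas. The first moves us out of the plane.

\begin{lemma}\label{lem:embed}
The set $\NN_d$ is nonempty for every $d\geq2$.
\end{lemma}

\begin{proof}
Take $m\in\NN_2$, which exists by Theorem~\ref{thm:generic}. Write points of $\R^d$ as $x=(x',x'')\in\R^2\times\R^{d-2}$, and define $\widehat m\in\F_d$ by $\widehat m(x)=m(x')$. Suppose $K$ is quasi-stable for $\widehat m$. For $x,z\in K$ and $y=(x',0)$, we have
\[
\varphi_{\widehat m}(y,z)=\varphi_{\widehat m}(x,z)+\tfrac12|x''|^2=\tfrac12|x''|^2.
\]
If $x''\neq0$, then $y$ dominates every $z\in K$, which is impossible. So $K\subseteq\R^2\times\{0\}$. On this plane $\varphi_{\widehat m}$ agrees with $\varphi_m$, so $K$ is quasi-stable for $m$, a contradiction.
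\end{proof}

The second lemma shows that every $m\in\F_d$ is, up to scaling, close to the median function of a nearly Gaussian electorate. Its proof is in Appendix~\ref{app:realize}.

\begin{lemma}\label{lem:realize}
Let $m\in\F_d$ and $\eta>0$. There are a bounded continuous odd function $f:\R^d\to\R$ and constants $\varepsilon_0,C>0$ with the following property. For $0<\varepsilon\leq\varepsilon_0$, the measure $\gamma_\varepsilon=(1+\varepsilon f)\gamma$ is a probability measure, and for every odd $n$ a random electorate $P$ from $\gamma_\varepsilon$ satisfies
\[
\Pr\big(\|m_P/\varepsilon-m\|>\eta\big)\leq\frac{C}{\varepsilon\sqrt n}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Lemmas~\ref{lem:open} and~\ref{lem:embed}, $\NN_d$ contains a closed ball with some center $m$ and radius $\eta>0$. Apply Lemma~\ref{lem:realize} to $m$ and $\eta$. Let $E_n=\{P\in(\R^d)^n:m_P\in\NN_d\}$. This set is open and invariant under positive scaling, and for $0<\varepsilon\leq\varepsilon_0$ we have
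\begin{equation}\label{eq:prob}
\gamma_\varepsilon^{\otimes n}(E_n)\geq1-\frac{C}{\varepsilon\sqrt n}.
\end{equation}
Fixing a small $\varepsilon$ gives c). It also shows that $E_n\neq\emptyset$ for large $n$. Being open, $E_n$ then contains an electorate with rational coordinates, which we can scale to have integer ones. This proves a).

For b), let $\varepsilon=2C/\sqrt n$, which is at most $\varepsilon_0$ for large $n$. Note that $\int f\,d\gamma=0$. By~\eqref{eq:prob} and the Cauchy-Schwarz inequality,
\[
\frac14\leq\gamma_\varepsilon^{\otimes n}(E_n)^2\leq\gamma^{\otimes n}(E_n)\Big(\int(1+\varepsilon f)^2d\gamma\Big)^n\leq\gamma^{\otimes n}(E_n)\exp\Big(4C^2\int f^2d\gamma\Big).
\]
The last factor does not depend on $n$, so b) follows.

Finally, $m_P/\varepsilon$ is the median function of the electorate $P/\varepsilon$. So Lemma~\ref{lem:realize}, applied to arbitrary $m$ and $\eta$, shows that median functions of electorates are dense in $\F_d$. By Theorem~\ref{thm:generic}, the open ball of radius $\zeta$ around $m_{P_0}$ meets $\NN_2$ in a nonempty open set. This gives d).
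\end{proof}

\begin{remark}
The conclusion does not depend on the set of alternatives being unbounded. Let $Z\subseteq\R^d$ be a closed convex set containing all ideal points, and suppose $K$ is vNM stable when only alternatives in $Z$ are allowed. Let $y\notin Z$, and let $y'$ be the point of $Z$ nearest to $y$. All voters prefer $y'$ to $y$. So $y$ is dominated by $y'$, and by any point that dominates $y'$. Hence $K$ is vNM stable in $\R^d$. The electorates of Theorem~\ref{thm:finite} therefore have no vNM stable set in any such $Z$.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

A continuum of alternatives resolves the Condorcet cycle that leaves three roommates without a vNM stable set. We have shown that it does not restore existence in general. Under majority rule with Euclidean preferences, a vNM stable set is guaranteed for all electorates if and only if the dimension is one. For a generic median function in the plane, internally closed sets have at most five points, and each of them is entirely dominated by a single alternative.

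Our results have three limits. First, the category argument gives no explicit number of voters. We do not know the smallest electorate without a vNM stable set, or whether five voters suffice. Second, density is proved only in the plane, and only for the uniform distance between median functions. The electorate in Theorem~\ref{thm:finite}\,d) has nearly the same median lines as $P_0$, but its ideal points may be far from those of $P_0$. Third, we do not know whether the probability in Theorem~\ref{thm:finite}\,b) tends to one. The complexity questions raised in~\cite{fsw} for roommate instances are not addressed here. Since existence can fail, they now have a counterpart for electorates: how hard is it to decide whether a given one has a vNM stable set?

\appendix

\section{Proof of Lemma~\ref{lem:realize}}\label{app:realize}

\begin{proof}
Let $c_0=1/\sqrt{2\pi}$. For a $\gamma$-integrable function $f$ and a unit vector $u$, let
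\[
Rf(u)=\int_{\ip pu>0}f(p)\,d\gamma(p).
\]
We first choose $f$. Let $H_j(t)=(-1)^je^{t^2/2}\frac{d^j}{dt^j}e^{-t^2/2}$ be the $j$-th Hermite polynomial. For $p$ with law $\gamma$ and unit vectors $u,v$, we have the standard identity
\[
\mathbb E\big[H_j(\ip pv)\,\big|\,\ip pu\big]=\ip uv^j\,H_j(\ip pu).
\]
Moreover, $\int_0^\infty H_j(t)e^{-t^2/2}\,dt=H_{j-1}(0)$, which is nonzero for odd $j$. So for odd $j$, the map $R$ sends the odd polynomial $H_j(\ip{\cdot}{v})$ to a nonzero multiple of $\ip{\cdot}{v}^j$. The $j$-th powers of linear forms span the homogeneous polynomials of degree $j$, and odd polynomials are dense in $\F_d$ by the Stone-Weierstrass theorem. Hence there is an odd polynomial $f$ with
\[
\|Rf-c_0m\|<c_0\eta/4.
\]
Truncating the values of $f$ to $[-M,M]$ changes $Rf$ by at most $\int_{|f|>M}|f|\,d\gamma$. Taking $M$ large, we obtain a bounded continuous odd function that satisfies the same inequality, and we call it $f$ from now on. For small $\varepsilon$, the measure $\gamma_\varepsilon$ is nonnegative, and it has mass one because $f$ is odd.

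For a unit vector $u$, let $S_u=\{p:\ip pu>\varepsilon(m(u)+\eta)\}$. Uniformly in $u$,
\[
\gamma(S_u)=\tfrac12-c_0\varepsilon\,(m(u)+\eta)+O(\varepsilon^2),\qquad\int_{S_u}f\,d\gamma=Rf(u)+O(\varepsilon).
\]
So there is $\varepsilon_0>0$ such that $\gamma_\varepsilon(S_u)\leq\frac12-c_0\varepsilon\eta/2$ for all $u$ and all $0<\varepsilon\leq\varepsilon_0$.

Open halfspaces in $\R^d$ form a class of VC dimension $d+1$. By~\cite[Theorem 8.3.23]{vershynin}, there is a constant $C_d$ such that, for any probability measure $\mu$ and the empirical measure $\mu_n$ of $n$ independent points with law $\mu$,
\[
\mathbb E\,\sup_S|\mu_n(S)-\mu(S)|\leq C_d/\sqrt n,
\]
where $S$ ranges over open halfspaces. Apply this to $\mu=\gamma_\varepsilon$, and let $C=2C_d/(c_0\eta)$. By Markov's inequality, with probability at least $1-C/(\varepsilon\sqrt n)$ the supremum is less than $c_0\varepsilon\eta/2$. In that event, every $S_u$ contains fewer than $n/2$ ideal points. Thus $m_P(u)\leq\varepsilon(m(u)+\eta)$ for all $u$. Replacing $u$ by $-u$ gives $m_P(u)\geq\varepsilon(m(u)-\eta)$, and so $\|m_P/\varepsilon-m\|\leq\eta$.
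\end{proof}

\end{document}
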